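\documentclass[11pt]{amsart}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\divf}{{\rm div}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title[Hilbert class field towers and maps between curves]
{Zeta functions of Hilbert class field towers and maps between curves}
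\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{quote}\emph{Abstract.}
Sutherland and Voloch asked whether a curve $Y$ over a finite field must
dominate a curve $X$ if the $L$-polynomial of each layer of the Hilbert
class field tower of $X$ divides that of the corresponding layer for $Y$.
We show that the answer is negative over every finite field. Over $\F_5$,
we give an explicit counterexample in which no dominant map exists even
over the algebraic closure. We also construct two non-isomorphic curves of
genus five which have the same Hilbert class field.
\end{quote}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Let $X$ be a smooth, projective and geometrically connected curve of genus
at least two over a finite field $k$. Let $L(X,T) \in \Z[T]$ be the
numerator of its zeta function. By a theorem of Tate, this polynomial
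carries the same information as the isogeny class of the Jacobian $J_X$.
It therefore does not determine $X$. Likewise, a dominant morphism
$Y \to X$ forces $L(X,T)$ to divide $L(Y,T)$, but the converse is false.

One obtains finer invariants by counting points on covers of $X$.
A divisor of degree one embeds $X$ in $J_X$. The pull-back $H(X)$ of the
Lang isogeny along this embedding is an {\'e}tale abelian cover of $X$ with
group $J_X(k)$. Its function field is a Hilbert class field of $k(X)$.
A different divisor gives a twist of $H(X)$. By iteration, one obtains a
\emph{Hilbert tower}
\[
\cdots \to H_2(X) \to H_1(X) \to H_0(X) = X, \qquad
H_{n+1}(X) = H(H_n(X)),
\]
which depends on the choice of a twist at each step.

Sutherland and Voloch \cite{SV} proposed to use the $L$-polynomials of
this tower to certify that there is no map between two given curves.
They conjectured \cite[Conjecture~2.2]{SV} that $X$ and $Y$ are isomorphic
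if $L(H_n(X),T) = L(H_n(Y),T)$ for all $n \ge 0$, for suitable twists.
For maps of higher degree, they asked the following
\cite[Question~2.4]{SV}.

\begin{ques}
Let $X$ and $Y$ be curves of genus at least two over $k$ with
$H(X) \neq X$ and $H(Y) \neq Y$. Assume that $L(H_n(X),T)$ divides
$L(H_n(Y),T)$ for all $n \ge 0$. Is there a dominant morphism $Y \to X$?
\end{ques}

The hypothesis $H(X) \neq X$ excludes the finitely many curves of class
number one. Their tower is constant, and Creutz observed that they lead to
a negative answer. Extending his idea, Sutherland and Voloch showed in
\cite[\S~2]{SV} that divisibility in a fixed finite number of layers is
never enough. Their curve $Y$ depends on the number of layers, so that
this leaves the question open.

The positive results closest to these problems assume more data, namely,
an identification of the characters of the two curves under which the
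$L$-functions match. Cornelissen, de Smit, Li, Marcolli and Smit
\cite{CdSLMS} recover a global field from such data for all abelian
characters. Booher and Voloch \cite{BV} recover a curve up to Frobenius
twist from the unramified characters over all finite extensions of $k$.
Castle, Dan-Cohen and Hasson \cite{CDH} treat the analogous problem with a
modulus. For number fields, Smit \cite{Smit} relates field embeddings to
the divisibility of $L$-series.

In this paper, we answer the above question in the negative. In our
examples, the tower of $Y$ dominates that of $X$ from the first layer on,
while there is no map at the bottom. We neither prove nor disprove the
conjecture of Sutherland and Voloch on isomorphisms.

\subsection{The main results}\label{sec:Results}
Our first result is an explicit counterexample.

\begin{thm}\label{thm:Main-1}
Let $X$ and $Y$ be the curves over $\F_5$, of genus two and four, given by
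\[
X \colon y^2 = x^5 - x \qquad \mbox{and} \qquad Y \colon y^2 = x^9 - x.
\]
Then the following hold.
\begin{enumerate}
\item
$H(X) \neq X$ and $H(Y) \neq Y$.
\item
For every Hilbert tower of $Y$, there is a Hilbert tower of $X$ such that
$L(H_n(X),T)$ divides $L(H_n(Y),T)$ for all $n \ge 0$.
\item
There is no dominant morphism $Y \to X$, even over $\ov{\F}_5$.
\end{enumerate}
\end{thm}

Both curves in Theorem~\ref{thm:Main-1} have rational points, and the
obstruction to a map is geometric. The next result holds over an arbitrary
finite field.

\begin{thm}\label{thm:Main-2}
Let $X$ be a curve of genus at least two over a finite field $k$. Then
there are a curve $Y$ over $k$ with $Y(k) \neq \emptyset$ and Hilbert
towers of $X$ and $Y$ such that $H_n(Y)$ dominates $H_n(X)$ for all
$n \ge 1$ and $L(H_n(X),T)$ divides $L(H_n(Y),T)$ for all $n \ge 0$.
\end{thm}

If $X(k) = \emptyset$, the curve $Y$ has no $k$-morphism to $X$. This is
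the obstruction used by Creutz and by Sutherland and Voloch. The new point
is that a single curve $Y$ works for all layers.

\begin{cor}\label{cor:Main-3}
Over every finite field $k$, the question of Sutherland and Voloch has a
negative answer for some curve $X$ of each sufficiently large genus.
\end{cor}

The corollary concerns morphisms over $k$. We do not know whether its
examples can be chosen to have no dominant morphism over $\ov{k}$.

Our last result shows that two different curves can even have the same
tower above them.

\begin{thm}\label{thm:Main-4}
There are non-isomorphic curves $X_1$ and $X_2$ over $\F_2$, of genus five
and class number nine, which admit Hilbert towers such that
$H_n(X_1) \cong H_n(X_2)$ for all $n \ge 1$.
\end{thm}

The curves $X_1$ and $X_2$ have different $L$-polynomials. Hence they do
not contradict \cite[Conjecture~2.2]{SV}. They show that this conjecture
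becomes false if its hypothesis is imposed only for $n \ge 1$.

\subsection{Outline of proofs}\label{sec:Outline}
The question imposes infinitely many conditions on curves whose genus grows
very fast. We avoid all computations in the tower by using its
functoriality: one dominant morphism $H(Y) \to H(X)$ propagates to all
higher layers. By class field theory, such a morphism exists as soon as
some geometrically connected {\'e}tale abelian cover of $Y$ dominates
$H(X)$. This does not require $Y$ to dominate $X$. It then remains to
arrange that $L(X,T)$ divides $L(Y,T)$ and to rule out a map $Y \to X$.

In Theorem~\ref{thm:Main-1}, the class group of $X$ is killed by $2$, so
that $H(X)$ is a multiquadratic cover of the line. The curve $Y$ absorbs
all the ramification of this cover. This way of making an {\'e}tale cover
of one curve dominate another curve is familiar from the work of Bogomolov
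and Tschinkel \cite{BT}. We use the Cartier operator both to compute
$L(Y,T)$ and to exclude a morphism $Y \to X$.

For Theorem~\ref{thm:Main-2}, we cut out $Y$ by hypersurfaces in the
quotient of $H(X)^r$ by the cyclic permutation of the factors. This
quotient replaces the Jacobian which is sliced in \cite{SV}. It has a
rational point even if $X$ has none, and it maps to $J_X$. Moreover, the
quotient map is {\'e}tale outside a subset of codimension $r-1$, which $Y$
can avoid. Theorem~\ref{thm:Main-4} is a computation in a ray class group
of an elliptic curve.

We collect the required class field theory and prove the functoriality of
the tower in \S~\ref{sec:Tower}. The three constructions occupy
\S~\ref{sec:Hyp}, \S~\ref{sec:Cyclic} and \S~\ref{sec:Cubic}. We deduce
the main results from them in \S~\ref{sec:Proofs}.

\section{The Hilbert tower of a curve}\label{sec:Tower}
In this section, we recall some standard facts about abelian covers of
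curves. We use them to reduce the comparison of two towers to the
construction of a single cover.

\subsection{Notations}\label{sec:Notn}
We let $k$ be a finite field with $q$ elements and $\ov{k}$ an algebraic
closure of $k$. A \emph{curve} will always be smooth, projective and
geometrically connected over $k$. An affine equation stands for the
corresponding curve. Morphisms are defined over $k$ unless we say
otherwise. In particular, this applies to the automorphisms of a Galois
cover. We write $\Fr$ for the $q$-power Frobenius. The class number of a
curve $X$ is $h(X) = \# J_X(k) = L(X,1)$.

If there is a surjective homomorphism $J_Y \to J_X$, then $J_X$ is an
isogeny factor of $J_Y$, and hence $L(X,T)$ divides $L(Y,T)$ in $\Z[T]$.
This is the case if $Y$ dominates $X$.

\subsection{Class field theory with modulus}\label{sec:CFT}
Let $\fm$ be an effective divisor on a curve $X$. Let $\Pic(X,\fm)$ be the
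group of divisors prime to $\fm$ modulo the divisors of functions which are
congruent to $1$ modulo $\fm$. There is an exact sequence
\begin{equation}\label{eqn:Ray}
k^{\times} \to \sO_{\fm}^{\times} \to \Pic(X,\fm) \to \Pic(X) \to 0.
\end{equation}
The degree map $\Pic(X,\fm) \to \Z$ is surjective, and its kernel
$\Pic^0(X,\fm)$ is finite.

By class field theory \cite[Chapter~VI]{Serre}, the finite quotients $G$ of
$\Pic(X,\fm)$ correspond to the finite abelian extensions of $k(X)$ whose
conductor is at most $\fm$. The group $G$ is the Galois group of the
extension. The class of a closed point outside $\fm$ maps to its Frobenius
element. The inertia group at a point of $\fm$ is the image of the
corresponding factor of $\sO_{\fm}^{\times}$. The extension has constant
field $k$ if and only if $\Pic^0(X,\fm)$ surjects onto $G$.

Let $\chi \colon \Pic(X,\fm) \to \C^{\times}$ be a character of finite
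order and conductor $\fm$ which is non-trivial on $\Pic^0(X,\fm)$. If $g$
is the genus of $X$, then by Weil (see \cite[Chapter~9]{Rosen}),
\[
L(\chi,T) = \prod_{P \notin |\fm|} (1 - \chi(P)T^{\deg P})^{-1} =
\sum_{i=0}^{d} a_iT^i
\]
is a polynomial of degree $d = 2g-2+\deg \fm$ whose inverse roots $\alpha$
satisfy $\alpha \ov{\alpha} = q$. It follows that
\begin{equation}\label{eqn:FE}
a_{d-i} = w\, q^{d/2-i}\, \ov{a}_i \qquad (0 \le i \le d),
\qquad \mbox{where} \ w = q^{-d/2}a_d.
\end{equation}

\subsection{Functoriality of the tower}\label{sec:Functor}
Let $D$ be a divisor of degree one on $X$. We let
\begin{equation}\label{eqn:Lang}
H_D(X) = \{(x,a) \in X \times J_X \mid a - \Fr(a) = [x - D]\}.
\end{equation}
This is the {\'e}tale abelian cover of $X$ which corresponds to the
quotient $\Pic(X)/{\Z D} \cong J_X(k)$. It is a curve, and it has degree
$h(X)$ over $X$.

\begin{defn}\label{defn:Tower}
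A \emph{Hilbert cover} of $X$ is a cover of the form $H_D(X)$. A
\emph{Hilbert tower} of $X$ is a sequence of curves $(H_n(X))_{n \ge 0}$
such that $H_0(X) = X$ and $H_{n+1}(X)$ is a Hilbert cover of $H_n(X)$ for
every $n$.
\end{defn}

\begin{lem}\label{lem:Abelian}
Let $Z \to X$ be an {\'e}tale Galois cover of curves with abelian group
$G$. Then some Hilbert cover of $X$ dominates $Z$ over $X$. If
$\# G = h(X)$, then $Z$ is a Hilbert cover of $X$.
\end{lem}
\begin{proof}
The cover corresponds to a quotient $\rho \colon \Pic(X) \to G$. As $Z$ is
geometrically connected, we have $\rho(\Pic^0(X)) = G$. We can therefore
modify any divisor of degree one by a divisor of degree zero to get $D$
with $\rho(D) = 0$. Then $\rho$ factors through $\Pic(X)/{\Z D}$. This
gives a morphism $H_D(X) \to Z$ over $X$, whose degree is $h(X)/{\# G}$.
\end{proof}

\begin{lem}\label{lem:Propagate}
Let $f \colon Y \to X$ be a dominant morphism of curves. Then every
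Hilbert cover of $Y$ dominates some Hilbert cover of $X$.
\end{lem}
\begin{proof}
Let $E$ be a divisor of degree one on $Y$. Then $D = f_*(E)$ has degree one
on $X$. The homomorphism $f_* \colon J_Y \to J_X$ commutes with $\Fr$ and
sends $[y-E]$ to $[f(y)-D]$. By \eqref{eqn:Lang}, the map $f \times f_*$
restricts to a morphism $H_E(Y) \to H_D(X)$. This is not constant since it
lies over $f$.
\end{proof}

\begin{prop}\label{prop:Criterion}
Let $X$ and $Y$ be curves such that $L(X,T)$ divides $L(Y,T)$. Let
$(H_n(Y))_{n \ge 0}$ be a Hilbert tower such that $H_1(Y)$ dominates some
Hilbert cover of $X$. Then there is a Hilbert tower of $X$ such that
$H_n(Y)$ dominates $H_n(X)$ for all $n \ge 1$ and $L(H_n(X),T)$ divides
$L(H_n(Y),T)$ for all $n \ge 0$.
\end{prop}
\begin{proof}
We take for $H_1(X)$ the given Hilbert cover. If $H_n(Y)$ dominates
$H_n(X)$, Lemma~\ref{lem:Propagate} provides a Hilbert cover $H_{n+1}(X)$
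of $H_n(X)$ which is dominated by $H_{n+1}(Y)$. The divisibility for
$n \ge 1$ follows from \S~\ref{sec:Notn}. For $n = 0$, it is our
assumption.
\end{proof}

\section{Two hyperelliptic curves in characteristic five}\label{sec:Hyp}
Throughout this section, we let $k = \F_5$ and let $X$ and $Y$ be the
curves of Theorem~\ref{thm:Main-1}. We shall use the factorization into
irreducible polynomials
\begin{equation}\label{eqn:Factor}
x^9 - x = (x^5-x)(x^4+1) = (x^2+2)(x^2+3)\prod_{a \in k}(x-a).
\end{equation}

\subsection{The Cartier operator}\label{sec:Cartier}
Consider a curve $y^2 = f(x)$, where $f \in k[x]$ is square-free of degree
$2g+1$. The forms $\omega_j = x^{j-1}dx/y$ for $1 \le j \le g$ are a basis
of its space of regular differentials. Since $1/y = f^2/y^5$, the Cartier
operator $\sC$ satisfies
\[
\sC(\omega_j) = \frac{1}{y}\, \sC(x^{j-1}f^2dx), \qquad
\sC(x^{m-1}dx) = \left\{\begin{array}{ll}
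x^{m/5-1}dx & \mbox{if} \ 5 \mid m, \\
0 & \mbox{otherwise}.
\end{array}\right.
\]

\begin{lem}\label{lem:Cartier}
The Cartier operator is zero on $H^0(X_{\ov{k}},\Omega^1)$. It is nilpotent
on $H^0(Y_{\ov{k}},\Omega^1)$, and its kernel on this space is spanned by
$dx/y$ and $x^3dx/y$.
\end{lem}
\begin{proof}
For $X$, we have $f^2 = x^{10} - 2x^6 + x^2$. None of the numbers $j+10$,
$j+6$, $j+2$ is divisible by $5$ if $j \in \{1,2\}$. For $Y$, we have
$f^2 = x^{18} - 2x^{10} + x^2$, and the above formulas give
\[
\sC(\omega_1) = 0, \quad \sC(\omega_2) = \omega_4, \quad
\sC(\omega_3) = \omega_1, \quad \sC(\omega_4) = 0.
\]
The lemma follows since $\sC$ is semi-linear.
\end{proof}

\begin{prop}\label{prop:No-map}
There is no dominant morphism $Y_{\ov{k}} \to X_{\ov{k}}$.
\end{prop}
\begin{proof}
A dominant morphism of curves over $\ov{k}$ is a separable morphism
followed by a power of the relative Frobenius. Since $X$ is defined over
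the prime field, it is isomorphic to all its Frobenius twists. It is
therefore enough to exclude a separable dominant morphism
$\phi \colon Y_{\ov{k}} \to X_{\ov{k}}$.

Suppose that $\phi$ exists. Then $\phi^*$ is injective on differentials and
commutes with $\sC$. By Lemma~\ref{lem:Cartier}, the forms $\phi^*(dx/y)$
and $\phi^*(x\,dx/y)$ are a basis of the space spanned by $dx/y$ and
$x^3dx/y$ on $Y_{\ov{k}}$. Taking their ratio, we get an equality
\begin{equation}\label{eqn:Mobius}
x \circ \phi = \mu \circ x^3
\end{equation}
of morphisms $Y_{\ov{k}} \to \P^1_{\ov{k}}$, where $\mu$ is an automorphism
of $\P^1_{\ov{k}}$.

The right hand side of \eqref{eqn:Mobius} has degree six, so that $\phi$
has degree three. As $X$ and $Y$ have genus two and four, the
Riemann-Hurwitz formula shows that $\phi$ is {\'e}tale. Hence all
ramification indices of $x \circ \phi$ are at most two. On the other hand,
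$\mu \circ x^3$ has ramification index six at the point $(0,0)$ of $Y$.
This is a contradiction.
\end{proof}

\subsection{The $L$-polynomials}\label{sec:L-poly}
We next verify the divisibility at the bottom of the towers.

\begin{lem}\label{lem:L-X}
We have $L(X,T) = (1-5T^2)^2$. In particular, $h(X) = 16$.
\end{lem}
\begin{proof}
The $k$-rational points of $X$ are its six Weierstrass points. Let
$x \in \F_{25} \setminus \F_5$ and let $t = x^5 - x$. Then $t \neq 0$ and
$t^5 = -t$. This gives $t^{12} = -1$, so that $t$ is not a square in
$\F_{25}$. Hence $\# X(\F_{25}) = 6$ as well. The first two power sums of
the Frobenius eigenvalues are therefore $0$ and $20$. Newton's identities
and the functional equation give $L(X,T) = 1 - 10T^2 + 25T^4$.
\end{proof}

\begin{lem}\label{lem:L-Y}
We have $L(Y,T) = (1-5T^2)^2(1+5T^2)^2$. In particular, $h(Y) = 576$.
\end{lem}
\begin{proof}
For $n \in \{1,2,3\}$, the number $5^n-1$ is not divisible by $16$. A
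generator $c$ of the $2$-Sylow subgroup of $\F_{5^n}^{\times}$ is therefore
a non-square with $c^8 = 1$. The substitution $x \mapsto cx$ multiplies
$x^9-x$ by $c$. Hence the sum over $x \in \F_{5^n}$ of the quadratic
character of $x^9-x$ is equal to its own negative, and
$\# Y(\F_{5^n}) = 5^n+1$. Together with the functional equation, this
yields
\[
L(Y,T) = 1 + bT^4 + 625T^8
\]
for some integer $b$. The Riemann hypothesis implies that $|b| \le 50$, so
that $h(Y) = 626+b$ lies between $576$ and $676$.

If $f$ is a square-free polynomial of odd degree with $s$ irreducible
factors, then the Jacobian of $y^2 = f(x)$ has $2^{s-1}$ rational
$2$-torsion points. Thus \eqref{eqn:Factor} shows that $64$ divides $h(Y)$.
This leaves the two possibilities $b = -50$ and $b = 14$.

By Manin \cite{Manin}, the $L$-polynomial of a curve over $\F_p$ is
congruent modulo $p$ to $\det(1 - T\sC)$, where $\sC$ acts on the regular
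differentials. Lemma~\ref{lem:Cartier} now implies that $5$ divides $b$.
We conclude that $b = -50$ and $L(Y,T) = (1-25T^4)^2$.
\end{proof}

\subsection{The Hilbert covers}\label{sec:Hilb}
We now construct the map between the first layers.

\begin{prop}\label{prop:Dominate}
Every Hilbert cover of $Y$ dominates some Hilbert cover of $X$.
\end{prop}
\begin{proof}
Let $E$ be a divisor of degree one on $Y$ and let $a \in k$. By
\eqref{eqn:Factor}, the map $x \colon Y \to \P^1_k$ is ramified over $a$
and $\infty$. Hence the divisor of $x-a$ on $Y$ is divisible by two, and a
square root of $x-a$ generates an unramified extension of $k(Y)$. Let
$\epsilon_a \colon \Pic(Y) \to \{\pm 1\}$ be its character. Multiplying
$x-a$ by the non-square $2 \in k$ multiplies $\epsilon_a$ by
$(-1)^{\deg}$. We can therefore choose $c_a \in \{1,2\}$ such that the
character attached to $c_a(x-a)$ is trivial on $E$. It follows that the
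function field of $H_E(Y)$ contains
\[
M = k(x)\big(\sqrt{c_a(x-a)} \ \big| \ a \in k\big).
\]

No non-empty product of distinct polynomials $x-a$ is a square in
$\ov{k}(x)$. Hence $M$ has degree $32$ over $k(x)$ and is the function
field of a curve $Z$. Let $c = \prod_a c_a$ and let $X'$ be the curve
$y^2 = c(x^5-x)$. Then $k(X') \subset M$. Since $(cx)^5 - cx = c(x^5-x)$,
the map $(x,y) \mapsto (cx,y)$ is an isomorphism $X' \cong X$.

The extension $M/{k(X')}$ is abelian of degree $16$. It is unramified
because each $x-a$ has a divisor divisible by two on $X'$. By
Lemmas~\ref{lem:Abelian} and~\ref{lem:L-X}, the curve $Z$ is a Hilbert
cover of $X$. It is dominated by $H_E(Y)$ by construction.
\end{proof}

\section{Curves on cyclic products}\label{sec:Cyclic}
In this section, $k$ is an arbitrary finite field. Our goal is to construct
the curve $Y$ of Theorem~\ref{thm:Main-2}.

\subsection{Two Bertini theorems}\label{sec:Bertini}
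We shall use the following consequence of Poonen's Bertini theorem with
Taylor conditions \cite[Theorem~1.2]{Poonen}. Here, one restricts a
homogeneous form to a finite subscheme after dividing it, on each connected
component, by a power of a fixed coordinate which is invertible there.

\begin{thm}[Poonen]\label{thm:Poonen}
Let $U \subset \P^N_k$ be a smooth locally closed subscheme of pure
dimension $m \ge 1$. Let $S \subset \P^N_k$ be a finite subscheme and let
$t \in H^0(S,\sO_S)$. Then there is a homogeneous form $f$ of positive
degree over $k$ such that $f|_S = t$ and the zero scheme of $f$ on
$U \setminus S$ is smooth of pure dimension $m-1$.
\end{thm}

We shall also use the connectedness theorem (see \cite[Theorem~2.1]{FL} or
\cite[Th{\'e}or{\`e}me~7.1]{Jou}). It is stated there for linear
subspaces. The version below follows by replacing the equations by powers
of a common degree and applying a Veronese embedding.

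\begin{thm}\label{thm:Connected}
Let $V$ be an irreducible projective variety of dimension $r$ over $\ov{k}$
and let $\nu \colon V \to \P^N_{\ov{k}}$ be a finite morphism. Then the
inverse image under $\nu$ of any intersection of $r-1$ hypersurfaces is
connected.
\end{thm}

\subsection{The construction}\label{sec:Construction}
We fix a dominant morphism of curves $\pi \colon C \to X$. By the Weil
bound, we have $\# C(\F_{q^r}) > \# C(k)$ for all large $r$. We can
therefore choose a prime $r \ge 3$ and a point $c \in C(\ov{k})$ of degree
$r$ over $k$.

Let $\Gamma = \Z/r$ act on $C^r$ by permuting the factors cyclically, and
let $\nu \colon C^r \to V = C^r/{\Gamma}$ be the quotient map. Then $V$ is
a geometrically integral projective variety of dimension $r$. We fix an
embedding $V \subset \P^N_k$. As $r$ is prime, $\Gamma$ acts freely outside
the small diagonal. Let $\Sigma \subset V$ be the image of this diagonal,
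so that $\dim(\Sigma) = 1$. Then $\nu$ is a $\Gamma$-torsor over
$U = V \setminus \Sigma$, and $U$ is smooth.

The point $(c, \Fr(c), \ldots , \Fr^{r-1}(c))$ does not lie on the small
diagonal, and $\Fr$ sends it to one of its $\Gamma$-translates. Its image
under $\nu$ is therefore a point $u \in U(k)$.

\begin{lem}\label{lem:Slice}
There are hypersurfaces $F_1, \ldots , F_{r-1}$ in $\P^N_k$ such that
$Y = V \cap F_1 \cap \cdots \cap F_{r-1}$ is smooth of pure dimension one,
is contained in $U$ and contains $u$.
\end{lem}
\begin{proof}
We write $V_i = V \cap F_1 \cap \cdots \cap F_i$. We choose the
hypersurfaces one at a time so that the following hold.
\begin{enumerate}
\item
$U_i = V_i \cap U$ contains $u$ and is smooth of pure dimension $r-i$.
\item
$V_i \cap \Sigma$ has dimension at most $1-i$. In particular, it is empty
if $i \ge 2$.
\end{enumerate}

These conditions hold for $i = 0$. Suppose that they hold for some
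$i \le r-2$. Let $S$ be the disjoint union of the first infinitesimal
neighborhood of $u$ in $U_i$ and of one closed point on each irreducible
component of $V_i \cap \Sigma$. Let $t \in H^0(S,\sO_S)$ be a non-zero
element of the maximal ideal at $u$, and let it be $1$ at the other points.
We apply Theorem~\ref{thm:Poonen} to $(U_i,S,t)$ and let $F_{i+1}$ be the
resulting hypersurface. Then $U_{i+1}$ is smooth of the right dimension
away from $u$. By the choice of $t$, the hypersurface $F_{i+1}$ meets $U_i$
transversely at $u$ and contains no irreducible component of
$V_i \cap \Sigma$. This proves (1) and (2) for $i+1$. The lemma follows
because $r-1 \ge 2$.
\end{proof}

\begin{prop}\label{prop:Cyclic}
Let $\pi \colon C \to X$ be a dominant morphism of curves. Then there is a
curve $Y$ with the following properties.
\begin{enumerate}
\item
$Y(k) \neq \emptyset$.
\item
There is an {\'e}tale cyclic cover of curves $\wt{Y} \to Y$ such that
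$\wt{Y}$ dominates $C$.
\item
There is a surjective homomorphism $J_Y \to J_X$.
\end{enumerate}
\end{prop}
\begin{proof}
We take $Y$ as in Lemma~\ref{lem:Slice} and let $\wt{Y} = \nu^{-1}(Y)$.
Since $Y \subset U$, the map $\wt{Y} \to Y$ is a $\Gamma$-torsor. Hence
$\wt{Y}$ is smooth and projective of pure dimension one. It is
geometrically connected by Theorem~\ref{thm:Connected}, and so is its image
$Y$. Thus $\wt{Y}$ and $Y$ are curves. At least one of the $r$ projections
$C^r \to C$ is non-constant on $\wt{Y}$. Since $u \in Y(k)$, we have proven
(1) and (2).

To prove (3), we choose a divisor $D$ of degree one on $X$. The morphism
\[
C^r \to J_X, \qquad
(c_1, \ldots , c_r) \mapsto \sum_{i=1}^r [\pi(c_i) - D]
\]
is $\Gamma$-invariant and therefore descends to $V$. After a translation,
we get a morphism $s \colon V \to J_X$ with $s(u) = 0$. Its restriction to
$Y$ induces a homomorphism $J_Y \to J_X$. Let $B$ be the quotient of $J_X$
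by the image of this homomorphism and let $s' \colon V \to B$ be the
induced morphism. Then $s'(Y) = \{0\}$.

Suppose that $B \neq 0$. We work over $\ov{k}$. The image of $s$ contains a
translate of the image of $X$ in $J_X$, and the differences of points of
$X$ generate $J_X$. Hence $s'(V)$ has positive dimension. Choose a
projective embedding of $B$ and a hyperplane which does not contain $0$.
This hyperplane meets $s'(V)$ and does not contain it. Its inverse image in
$V$ is therefore a non-empty closed subset of dimension $r-1$ which is
disjoint from $Y$. But every closed subset of dimension $r-1$ in $\P^N$
meets $F_1 \cap \cdots \cap F_{r-1}$. This contradiction shows that
$B = 0$.
\end{proof}

\section{Two cubic covers of an elliptic curve}\label{sec:Cubic}
We now let $k = \F_2$ and construct the curves of
Theorem~\ref{thm:Main-4}. We write $\F_4 = \F_2(\theta)$, where
$\theta^2 + \theta + 1 = 0$.

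\subsection{The characters}\label{sec:Characters}
Let $W$ be the elliptic curve $y^2 + y = x^3$. Its rational points are the
point $O$ at infinity, $A = (0,0)$ and $A' = (0,1)$. In particular,
$h(W) = 3$. The curve $W$ has nine points over $\F_4$, and hence three
closed points of degree two. These are
\[
Q_0 = (1,\theta), \qquad Q_1 = (\theta,\theta), \qquad
Q_2 = (\theta,\theta^2).
\]
We use the displayed geometric points to identify the residue fields with
$\F_4$. We have
\begin{equation}\label{eqn:Divisors}
\divf(y) = 3A - 3O, \quad \divf(x) = A + A' - 2O, \quad
\divf(x+1) = Q_0 - 2O.
\end{equation}

We let $\fm = Q_1 + Q_2$. By \eqref{eqn:Ray}, the group $\Pic^0(W,\fm)$ has
order $27$. Let $R \subset k(W)^{\times}$ be the group of functions which
are units at $Q_1$ and $Q_2$. We define a homomorphism
$\lambda \colon R \to \Z/3$ by $f(Q_1)f(Q_2) = \theta^{\lambda(f)}$. Then
\begin{equation}\label{eqn:Lambda}
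\lambda(y) = 0, \qquad \lambda(x) = 2, \qquad \lambda(x+1) = 1.
\end{equation}

\begin{lem}\label{lem:Characters}
There are homomorphisms $\psi_1, \psi_2 \colon \Pic(W,\fm) \to \Z/3$ which
satisfy $\psi_i(\divf(f)) = \lambda(f)$ for all $f \in R$ and take the
following values.
\[
\begin{array}{c|cccc}
 & O & A & A' & Q_0 \\ \hline
\psi_1 & 1 & 2 & 2 & 0 \\
\psi_2 & 2 & 1 & 2 & 2
\end{array}
\]
\end{lem}
\begin{proof}
The map $\divf$ is injective on $R$ since $k^{\times}$ is trivial, and
$\Pic(W)$ is the direct sum of $\Z[O]$ and the group of order three
generated by $[A-O]$. Hence the group of divisors prime to $\fm$ is the
quotient of $\Z O \oplus \Z A \oplus R$ by the single relation
$3A - 3O = \divf(y)$. As $\lambda(y) = 0$, we can extend $\lambda$ to this
group with arbitrary values at $O$ and $A$. Every such extension factors
through $\Pic(W,\fm)$. We choose the values at $O$ and $A$ as in the table.
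The last two columns then follow from \eqref{eqn:Divisors} and
\eqref{eqn:Lambda}.
\end{proof}

Let $X_i \to W$ be the cyclic cubic cover which corresponds to $\psi_i$.
The homomorphism $\psi_i$ is injective on each of the two factors of
$\sO_{\fm}^{\times} = \F_4^{\times} \times \F_4^{\times}$. Hence
$X_i \to W$ is totally and tamely ramified at $Q_1$ and $Q_2$, and it is
{\'e}tale elsewhere. It follows that $X_i$ is geometrically connected and
has genus five.

\subsection{The class numbers}\label{sec:Class-number}
The table of Lemma~\ref{lem:Characters} is enough to determine the zeta
functions of $X_1$ and $X_2$.

\begin{lem}\label{lem:Class-number}
We have $h(X_1) = h(X_2) = 9$. Furthermore, $\# X_1(\F_4) = 10$ and
$\# X_2(\F_4) = 4$.
\end{lem}
\begin{proof}
Let $\zeta \in \C$ be a primitive cube root of unity and let
$\chi_i = \zeta^{\psi_i}$. Then
$L(X_i,T) = L(W,T)L(\chi_i,T)L(\ov{\chi}_i,T)$, so that
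$h(X_i) = 3\,|L(\chi_i,1)|^2$.

The polynomial $L(\chi_i,T) = \sum_j a_jT^j$ has degree four. By
Lemma~\ref{lem:Characters}, it is congruent modulo $T^3$ to
\[
(1-\zeta T)^{-1}(1-\zeta^2T)^{-2}(1-\chi_i(Q_0)T^2)^{-1}.
\]
This gives $a_1 = \zeta^2 - 1$ and $a_2 = 1 + 2\zeta + \chi_i(Q_0)$. Thus
$a_2 = -2\zeta^2$ if $i = 1$ and $a_2 = \zeta$ if $i = 2$. Since
$a_2 = w\ov{a}_2$ by \eqref{eqn:FE}, we get $w = \zeta$ if $i = 1$ and
$w = \zeta^2$ if $i = 2$. Using \eqref{eqn:FE} once more, we find
\[
L(\chi_i,1) = 1 + a_1 + a_2 + w(2\ov{a}_1 + 4) =
\zeta^2 + a_2 - 2\zeta^2w.
\]
Hence $L(\chi_1,1) = -2-\zeta^2$ and $L(\chi_2,1) = \zeta^2 - \zeta$. Both
numbers have absolute value $\sqrt{3}$. This proves the first assertion.

The rational points of $W$ are inert in both covers, so that no
$\F_4$-point lies over them. The points $Q_1$ and $Q_2$ contribute four
$\F_4$-points to each $X_i$. Finally, $Q_0$ splits in $X_1$, where it
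contributes six more, and it is inert in $X_2$.
\end{proof}

\begin{prop}\label{prop:Common}
The curves $X_1$ and $X_2$ have a common Hilbert cover.
\end{prop}
\begin{proof}
The map $(\psi_1,\psi_2) \colon \Pic^0(W,\fm) \to (\Z/3)^2$ is surjective,
because it sends $\divf(x+1)$ to $(1,1)$ and $A-O$ to $(1,2)$. Hence there
is a class $D \in \Pic(W,\fm)$ of degree one with
$\psi_1(D) = \psi_2(D) = 0$. Let $Z \to W$ be the abelian cover which
corresponds to
\[
G = \Pic(W,\fm)/{\Z D} \cong \Pic^0(W,\fm).
\]
Then $Z$ is geometrically connected and $G$ has order $27$. Each $\psi_i$
factors through $G$. Hence $Z$ is a Galois cover of $X_i$ whose group
$G_i = \Ker(\psi_i \colon G \to \Z/3)$ is abelian of order nine.

The cover $Z \to W$ is {\'e}tale outside $\fm$. Its inertia groups at $Q_1$
and $Q_2$ are the images of the two factors of $\sO_{\fm}^{\times}$. They
meet $G_i$ trivially since $\psi_i$ is injective on these factors. Hence
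$Z \to X_i$ is {\'e}tale. We conclude from Lemmas~\ref{lem:Abelian}
and~\ref{lem:Class-number} that $Z$ is a Hilbert cover of both $X_1$ and
$X_2$.
\end{proof}

\section{Proofs of the main results}\label{sec:Proofs}
We now combine the constructions of the previous three sections with the
results of \S~\ref{sec:Functor}.

\subsection{The question on dominant maps}\label{sec:Proofs-maps}
We begin with the explicit counterexample.

\begin{proof}[Proof of Theorem~\ref{thm:Main-1}]
By Lemmas~\ref{lem:L-X} and~\ref{lem:L-Y}, the Hilbert covers of $X$ and
$Y$ have degrees $16$ and $576$. This proves (1). The same lemmas show that
$L(X,T)$ divides $L(Y,T)$. Hence (2) follows from
Propositions~\ref{prop:Criterion} and~\ref{prop:Dominate}. Assertion (3) is
Proposition~\ref{prop:No-map}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main-2}]
We apply Proposition~\ref{prop:Cyclic} to a Hilbert cover $C \to X$. The
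resulting curve $Y$ has a rational point, and $L(X,T)$ divides $L(Y,T)$.
By Lemma~\ref{lem:Abelian}, there is a Hilbert cover $H_1(Y)$ of $Y$ which
dominates $\wt{Y}$, and hence $C$. We extend it to a Hilbert tower of $Y$
in any way and apply Proposition~\ref{prop:Criterion}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Main-3}]
By Stichtenoth \cite{Stichtenoth}, there is a curve $X$ of genus $g$ over
$k$ with $X(k) = \emptyset$ for every sufficiently large $g$. There are
only eight curves of positive genus and class number one
\cite{MS}, \cite{SS}. We therefore have $h(X) > 1$ if $g$ is large. Let
$Y$ be as in Theorem~\ref{thm:Main-2}. Since $L(X,T)$ divides $L(Y,T)$, the
genus of $Y$ is at least $g$ and $h(X)$ divides $h(Y)$. Thus $X$ and $Y$
satisfy all hypotheses of the question. However, there is no morphism
$Y \to X$, since $Y(k) \neq \emptyset$ and $X(k) = \emptyset$.
\end{proof}

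\subsection{Curves with a common tower}\label{sec:Proofs-common}
It remains to prove the last theorem.

\begin{proof}[Proof of Theorem~\ref{thm:Main-4}]
Let $X_1$ and $X_2$ be the curves of genus five constructed in
\S~\ref{sec:Characters}. By Lemma~\ref{lem:Class-number}, they have class
number nine and different numbers of $\F_4$-points. In particular, they are
not isomorphic. Let $Z$ be the common Hilbert cover given by
Proposition~\ref{prop:Common}, and choose a Hilbert tower of $Z$. Setting
$H_n(X_1) = H_n(X_2) = H_{n-1}(Z)$ for $n \ge 1$, we obtain the required
towers.
\end{proof}

\end{document}
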